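\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Cov}{Cov}

\title[Hamming graphs and their distance spectra]{Large Hamming graphs over odd alphabets are determined by their distance spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is an absolute constant $d_0$ such that the Hamming graph $H(d,q)$ is determined by its distance spectrum for all odd $q$ and all $d\geq d_0$. For even $q\geq4$, we show that this fails for all $d\geq q+1$. Among transmission-regular graphs, we settle every case except $d=q$ with $q\geq6$ even.
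\end{abstract}

\maketitle

\section{Introduction}
Our terminology is explained in Section \ref{sec2}. The \emph{Hamming graph} $H(d,q)$ is the Cartesian product of $d$ copies of the complete graph $K_q$. Koolen, Hayat and Iqbal \cite{KHI} proved that the $d$-cube $H(d,2)$ is determined by its distance spectrum. They asked whether this holds for $H(d,q)$ whenever $q\neq4$ \cite[Problem 6.6]{KHI}. The value $q=4$ is left out because of the Doob graphs, which exist for all $d\geq2$. We prove the following.
\begin{itemize}
\item If $q$ is odd and $d\geq d_0$, where $d_0$ does not depend on $q$, then $H(d,q)$ is determined by its distance spectrum (Theorem \ref{thm:odd}).
\item If $q\geq4$ is even and $d\geq q+1$, then it is not, even among transmission-regular graphs (Theorem \ref{thm:even}).
\item If $q$ is odd and $d$ is arbitrary, or if $q\geq6$ is even and $d\leq q-1$, then $H(d,q)$ is determined by its distance spectrum among transmission-regular graphs (Theorem \ref{thm:tr}).
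\end{itemize}
So the question is answered for every $q$ once $d$ is large. We do not compute $d_0$, and for small $d$ we do not exclude cospectral graphs that fail to be transmission-regular.

The closest earlier work is by Hayat and Khan \cite{HK1}. They constructed graphs distance cospectral with $H(d,q)$ for even $q\geq6$ and $d\geq q(q-2)/2$, and non-regular ones for $q=4$ and $d\geq5$. They also showed that $H(d,q)$ is determined by its distance spectrum among the isometric subgraphs of products of complete graphs. The case $H(2,3)$ follows from a classification by O \cite{O}. As far as we know, no infinite family of Hamming graphs with $q\geq3$ and $d\geq2$ was known to be determined by its distance spectrum. One difficulty is that the distance spectrum does not determine transmission-regularity \cite{HK2}. Indeed, O \cite{O} found graphs that are not transmission-regular and have, like $H(d,q)$, three distance eigenvalues of which the middle one is $0$.

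We start from the rank one identity of \cite[Section 4]{KHI}. The idea of letting the edges of a graph generate a root lattice comes from Terwilliger and Deza \cite{TD} and Koolen and Shpectorov \cite{KS}. To this we add a parity argument, which uses that for odd $q$ the number of vertices is odd while the rank of the lattice is even. Our construction for even $q$ modifies that of \cite[Section 3]{HK1} by using a complete graph in one coordinate.

Section \ref{sec2} contains the tools. In Section \ref{sec3} we attach a root lattice to a graph that is distance cospectral with $H(d,q)$, and in Section \ref{sec4} we study its components. The main results are proved in Section \ref{sec5}, and Section \ref{sec6} lists what remains open.

\section{Preliminaries}\label{sec2}
Graphs are finite, simple and connected, unless they are auxiliary. We write $\partial(x,y)$ for the distance between vertices $x$ and $y$, and $\D=(\partial(x,y))$ for the \emph{distance matrix}. Two graphs are \emph{distance cospectral} if their distance matrices have the same spectrum. A graph is \emph{determined by its distance spectrum} if it is isomorphic to every graph distance cospectral with it. It is \emph{transmission-regular} if the all-ones vector $\mathbf{j}$ is an eigenvector of $\D$. Throughout, we put
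\[
n=q^d,\qquad m=d(q-1),\qquad \theta=n/q.
\]
The graph $H(d,q)$ is transmission-regular, and its distance spectrum is (see \cite{AA})
\begin{equation}\label{eq:spec}
[m\theta]^{1},\ [0]^{n-m-1},\ [-\theta]^{m}.
\end{equation}

For a real function $g$ on a set of size $n$, let $\E g$ be its average, and put $\Cov(g,h)=\E(gh)-\E g\,\E h$. For a prime $\ell$, a rational number is \emph{$\ell$-integral} if its denominator is prime to $\ell$. We call a $2$-integral number \emph{even} or \emph{odd} according to its numerator.

\begin{lemma}\label{lem:cov}
If the values of each of $g$ and $h$ lie in one coset of $\Z$, then $n^2\Cov(g,h)$ is an integer. If $n$ is odd, then $n^2\Cov(g,g)$ is even.
\end{lemma}
\begin{proof}
We may take $g$ and $h$ to be integral. Then $n^2\Cov(g,h)=n\sum gh-\sum g\sum h$, and $\sum g^2\equiv\sum g\equiv(\sum g)^2\pmod 2$.
\end{proof}

We will also use that a symmetric integral matrix with even diagonal has even rank modulo $2$.

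The \emph{norm} of a vector $v$ is $(v,v)$, and a \emph{root} is a vector of norm $2$. We need the following standard facts, see \cite[Chapter 4]{CS}. A positive definite integral lattice generated by roots is an orthogonal sum of \emph{components} $A_{N-1}$ ($N\geq2$), $D_N$ ($N\geq4$), $E_6$, $E_7$, $E_8$, whose determinants are $N,4,3,2,1$, respectively. Each root lies in one component. We write $M^*$ for the dual of a lattice $M$. We have $A_{N-1}=\Z^N\cap\mathbf{j}^\perp$ and $D_N^*=\Z^N\cup(\Z+\frac12)^N$. The minimal norms of $E_6^*,E_7^*,E_8^*$ are $\frac43,\frac32,2$, and the vectors of $E_6^*\setminus E_6$ have norms in $\frac43+2\Z$.

The roots of $E_6$ orthogonal to an $A_2$-subsystem form two mutually orthogonal $A_2$-subsystems. The projection of any of the remaining $54$ roots onto the plane of the first subsystem has norm $\frac23$. For a fixed root $y$ of $E_6$, we can choose orthonormal vectors $e_1,\dots,e_6$, orthogonal to $y$, as follows. The roots orthogonal to $y$ are the $e_a-e_b$ with $a\neq b$. The roots having inner product $1$ with $y$ are
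\begin{equation}\label{eq:triples}
t_T=\tfrac12y+\sum_{a\in T}e_a-\tfrac12\sum_{a=1}^6e_a,\qquad T\subset\{1,\dots,6\},\ \#T=3.
\end{equation}
Here $(t_T,t_{T'})=\#(T\cap T')-1$, and $y-t_T=t_{T^c}$ for the complement $T^c$ of $T$.

We quote two theorems. The first is usually stated for signed graphs with smallest eigenvalue less than $-2$.

\begin{theorem}[Vijayakumar \cite{V}, see also \cite{BCKW}]\label{thm:vij}
Let $G$ be a symmetric matrix with diagonal entries $2$ and all other entries in $\{0,\pm1\}$. If $G$ is not positive semidefinite, then neither is some principal submatrix of $G$ of order at most $10$.
\end{theorem}

\begin{theorem}[P\'olya \cite{P}]\label{thm:polya}
If $f$ is a quadratic polynomial with integer coefficients and distinct roots, then the largest prime divisor of $f(t)$ tends to infinity with the integer $t$.
\end{theorem}

The next lemma is proved by the usual descent on a quadratic equation.

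\begin{lemma}\label{lem:dio}
Let $q\geq3$ and $0<k<N$ be integers with $qk(N-k)=N(N-1)$, and suppose that every prime divisor of $N$ divides $q$. If $q$ is odd, or if $q\geq6$ and $N\leq(q-1)^2+1$, then $N=q$ and $k\in\{1,q-1\}$.
\end{lemma}
\begin{proof}
If $q=3$, then $N(N-1)\leq\frac34N^2$, so $N\leq4$ and hence $N=3$.

Let $q\geq5$, and assume that $k\leq l:=N-k$. The equation reads $k^2+l^2-(q-2)kl-k-l=0$. As an equation in $l$, its second root is $l'=(q-2)k+1-l=k(k-1)/l$, and $0\leq l'<k$. Replacing $(k,l)$ by $(l',k)$ repeatedly, we arrive at $(0,1)$. Hence $(k,l)=(c_{j-1},c_j)$ for some $j\geq2$, where $c_0=0$, $c_1=1$ and $c_{j+1}=(q-2)c_j+1-c_{j-1}$.

The increasing sequence $N_j=c_{j-1}+c_j$ begins with $1,\ q,\ (q-1)^2,\ q(q-2)^2$ and satisfies $N_{j+1}=(q-2)N_j+2-N_{j-1}$. By induction, $N_j\equiv1\pmod q$ for odd $j$, and $N_j\equiv0\pmod q$ for even $j$. Also
\[
N_j=\omega^{1-j}(1+\omega+\dots+\omega^{j-1})^2,\qquad\text{where }\omega+\omega^{-1}=q-2 .
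\]
If $i$ divides $j$, then $N_j/N_i$ is therefore an algebraic integer, so $N_i$ divides $N_j$. As $N=N_j$, the hypothesis on its prime divisors shows that $j$ is a power of $2$. If $4$ divides $j$, then $q(q-2)^2$ divides $N$. For odd $q$ this gives a prime divisor of $N$ not dividing $q$, and for $q\geq6$ it gives $N>(q-1)^2+1$. So $j=2$.
\end{proof}

\section{Graphs with the Distance Spectrum of a Hamming Graph}\label{sec3}
In Sections \ref{sec3} and \ref{sec4}, let $q\geq3$ and let $\Omega$ be a graph with distance spectrum \eqref{eq:spec}. Averages are taken over $V(\Omega)$.

Let $W=\R^{V(\Omega)}/\ker\D$, with the bilinear form induced by $-\D$. This form is nondegenerate of signature $(m,1)$, so the orthogonal complement of a vector of negative norm is positive definite. The standard basis gives vectors $p_x$ that span $W$ and satisfy $(p_x,p_y)=-\partial(x,y)$. For $\lambda\in W$, define a function on $V(\Omega)$ by $f_\lambda(z)=(\lambda,p_z)$.

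If $x$ and $y$ are adjacent, we call $r=p_x-p_y$ an \emph{edge root}. It has norm $2$, and $f_r(z)=\partial(y,z)-\partial(x,z)$ lies in $\{0,\pm1\}$. Let $M$ be the group and $U$ the subspace generated by the edge roots. All differences $p_x-p_z$ lie in $M$.

\begin{proposition}\label{prop:moment}
There is a vector $b\in W$ of norm $-(m+1)$ such that
\begin{equation}\label{eq:moment}
q\,\E(f_\lambda f_\kappa)=(\lambda,\kappa)+(b,\lambda)(b,\kappa)\qquad(\lambda,\kappa\in W).
\end{equation}
If $\Omega$ is transmission-regular, then $U=b^\perp$.
\end{proposition}
\begin{proof}
Let $\alpha$ be an eigenvector of $\D$ for $m\theta$ with $\alpha^\top\alpha=m\theta$. By \eqref{eq:spec},
\[
\D^2+\theta\D=(m+1)\theta\,\alpha\alpha^\top .
\]
Put $b=-\frac{\sqrt{m+1}}{m\theta}\sum_x\alpha_xp_x$. Then $(b,p_x)=\sqrt{m+1}\,\alpha_x$ and $(b,b)=-(m+1)$. The $(x,y)$-entry of the displayed identity, divided by $\theta$, is \eqref{eq:moment} for $\lambda=p_x$ and $\kappa=p_y$. The general case follows by bilinearity. If $\Omega$ is transmission-regular, then $\alpha$ is constant, so $U\subseteq b^\perp$. Equality holds as $W=U+\R p_x$.
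\end{proof}

\begin{lemma}\label{lem:edge}
The following hold.
\begin{itemize}
\item[\emph{(1)}] If $x_0,\dots,x_k$ is a shortest path, then the edge roots $r_i=p_{x_{i-1}}-p_{x_i}$ are mutually orthogonal, and $f_{r_i}(x_0)=1$.
\item[\emph{(2)}] If $r$ and $s$ are edge roots with $r\neq\pm s$, then $(r,s)\in\{0,\pm1\}$.
\end{itemize}
\end{lemma}
\begin{proof}
For (1), note that $f_{r_i}(x_j)$ equals $1$ if $j<i$ and $-1$ if $j\geq i$. For (2), let $r=p_x-p_y$, so that $(r,s)=f_s(x)-f_s(y)$. It suffices to consider $(r,s)=2$. Then $f_s$ agrees with $f_r$ at $x$ and $y$. So $r-s$ has norm $0$ and is orthogonal to the vector $p_x+p_y$ of norm $-2$. Hence $r=s$.
\end{proof}

\begin{proposition}\label{prop:psd}
There is an absolute constant $d_1$ such that $U$ is positive semidefinite whenever $d\geq d_1$.
\end{proposition}
\begin{proof}
Suppose that $U$ is not positive semidefinite. Let $r_1,\dots,r_k$ be a smallest set of edge roots whose span $H$ contains a vector of negative norm. These roots are linearly independent, and $k\leq10$ by Lemma \ref{lem:edge}(2) and Theorem \ref{thm:vij}. As $H^\perp$ is positive definite, their Gram matrix $G$ is invertible, and the projection $b_H$ of $b$ onto $H$ has norm at most $-(m+1)$.

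There are finitely many possibilities for $G$. So there is an absolute constant $K$ with $\sum_{i,j}|(G^{-1})_{ij}|\leq K$. Since $|f_{r_i}|\leq1$, Equation \eqref{eq:moment} gives
\[
-qK\leq\sum_{i,j}(G^{-1})_{ij}\,q\,\E(f_{r_i}f_{r_j})=k+(b_H,b_H)\leq9-m .
\]
Hence $d\leq(qK+9)/(q-1)\leq(3K+9)/2$.
\end{proof}

Now suppose that $U$ is positive semidefinite. Then $U\neq W$, so $U$ is a hyperplane. Let $w$ span $U^\perp$. The function $f_w$ is constant and nonzero, and we scale $w$ so that $f_w=1$. Either $(w,w)<0$ and $U$ is positive definite, or $(w,w)=0$, $w\in U$ and $U/\R w$ is positive definite. Taking $\kappa=w$ in \eqref{eq:moment}, we find that $(b,w)^2=q-(w,w)$ and that $q\,\E f_\lambda=(b,w)(b,\lambda)$ for $\lambda\in U$. Therefore
\begin{equation}\label{eq:w}
\E(f_\lambda f_\kappa)=\frac{(\lambda,\kappa)}{q}+\frac{q}{q-(w,w)}\,\E f_\lambda\,\E f_\kappa\qquad(\lambda,\kappa\in U).
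\end{equation}

\begin{proposition}\label{prop:pd}
If $q$ is odd and $U$ is positive semidefinite, then $U$ is positive definite.
\end{proposition}
\begin{proof}
Otherwise $(w,w)=0$, and \eqref{eq:w} becomes $\Cov(f_\lambda,f_\kappa)=(\lambda,\kappa)/q$. The image of $M$ in $U/\R w$ is an integral lattice of rank $m-1$, with Gram matrix $G$, say. If $\lambda\in U$ represents a vector of the dual lattice, then the values of $f_\lambda$ lie in one coset of $\Z$. By Lemma \ref{lem:cov} applied to the dual basis, $(n^2/q)G^{-1}$ is an integral matrix with even diagonal. Its order $m-1$ is odd, so its determinant is even. But this determinant divides the odd number $(n^2/q)^{m-1}$.
\end{proof}

\section{The Components of the Root Lattice}\label{sec4}
In this section we assume that $U$ is positive definite. Then $M$ is a root lattice of rank $m$. Let $y_x$ be the projection of $p_x$ onto $U$, so that $p_x=y_x+w/(w,w)$. We have
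\[
|y_x-y_z|^2=2\partial(x,z),\qquad |y_x|^2=-1/(w,w).
\]
Put $Q=q|y_x|^2$ and $\mu=\frac1n\sum_xy_x$. For $\lambda,\kappa\in U$ we have $f_\lambda(z)=(\lambda,y_z)$, and \eqref{eq:w} gives
\begin{equation}\label{eq:second}
\E(f_\lambda f_\kappa)=\frac{(\lambda,\kappa)}{q}+\frac{Q}{Q+1}(\mu,\lambda)(\mu,\kappa),
\end{equation}
or equivalently
\begin{equation}\label{eq:cov}
\Cov(f_\lambda,f_\kappa)=\frac{(\lambda,\kappa)}{q}-\frac{(\mu,\lambda)(\mu,\kappa)}{Q+1}.
\end{equation}
If $\Omega$ is transmission-regular, then $\mu=0$, because $q\,\E f_\lambda=(b,w)(b,\lambda)=0$ for $\lambda\in U$.

Let $M_1,M_2,\dots$ be the components of $M$, and let $m_i$ be the rank of $M_i$. Let $\mu_i$ and $Y_i$ be the projections of $\mu$ and of $\{y_x\mid x\in V(\Omega)\}$ onto the span of $M_i$. For $y\in Y_i$, let $\pi(y)$ be the proportion of the vertices that project to $y$. Call $y,z\in Y_i$ \emph{adjacent} if $|y-z|^2=2$. We will use the following properties.
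\begin{itemize}
\item[(P1)] The edge roots in $M_i$ generate $M_i$, and have inner product $0$ or $\pm1$ with every vector of $Y_i$. So $Y_i$ lies in one coset of $M_i$ in $M_i^*$.
\item[(P2)] For $y,z\in Y_i$, the vector $y-z$ is a sum of mutually orthogonal edge roots $r\in M_i$ with $(y,r)=1$.
\item[(P3)] The edge roots in $M_i$ are exactly the differences of adjacent vectors of $Y_i$, and $Y_i$ is connected. All vectors of $Y_i$ have the same norm $R_i^2$.
\end{itemize}
Here (P1) is clear, and (P2) follows by projecting Lemma \ref{lem:edge}(1). For (P3), use (P2) and note that $|y-r|^2=|y|^2$ if $r$ is a root with $(y,r)=1$.

Taking the trace of \eqref{eq:second} on the span of $M_i$, we obtain
\begin{equation}\label{eq:trace}
qR_i^2-m_i=\frac{qQ}{Q+1}|\mu_i|^2 .
\end{equation}
In particular, $Q=q\sum_iR_i^2\geq m$.

\begin{proposition}\label{prop:parity}
Let $q$ be odd. Then every component of $M$ is $E_6$, $E_8$, or $A_{N-1}$ with $N$ odd. Moreover, $Q$ is $2$-integral and even.
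\end{proposition}
\begin{proof}
Let $G$ be the Gram matrix of a basis of $M$. Let $C$ be the matrix of the covariances $\Cov(f_\lambda,f_\kappa)$, where $\lambda$ and $\kappa$ run through the dual basis. By Lemma \ref{lem:cov}, $C$ is $2$-integral. By \eqref{eq:cov}, the matrix $I-qGC$ has rank at most one. So $G$ has rank at least $m-1$ modulo $2$. Since both this rank and $m$ are even, $\det G$ is odd. This gives the list of components.

For $y\in Y_i$, the vector $(\det M_i)\,y$ lies in $M_i$ and so has even norm. Hence every $R_i^2$ is even, and so is $Q$.
\end{proof}

\begin{proposition}\label{prop:A}
Let $M_i=A_{N-1}$. Suppose that $q$ is odd, or that $q\geq6$, $d\leq q-1$ and $\mu=0$. Then $\mu_i=0$, $N=q$ and $R_i^2=(q-1)/q$. The set $Y_i$ consists of at most $q$ mutually adjacent vectors.
\end{proposition}
\begin{proof}
Orthogonal roots of $A_{N-1}$ have disjoint supports. By (P2), the difference of two vectors of $Y_i$ therefore has entries in $\{0,\pm1\}$. So each coordinate takes at most two values on $Y_i$, and these differ by $1$.

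If $e_a-e_c$ is an edge root, then by (P3) two distinct vectors of $Y_i$ are obtained from each other by interchanging the coordinates $a$ and $c$. So these two coordinates take the same two values. As the edge roots generate $M_i$, all coordinates take the same two values $-\sigma$ and $1-\sigma$. The coordinates sum to zero, so $\sigma=k/N$ with $0<k<N$. Thus each vector of $Y_i$ is the characteristic vector of a $k$-set minus $\sigma\mathbf{j}$.

The coordinate $a$ is the function $g_a=f_\lambda$ with $\lambda=e_a-\mathbf{j}/N$. Put $h_a=\E g_a$. Since $g_a^2=(1-2\sigma)g_a+\sigma(1-\sigma)$, Equation \eqref{eq:second} gives
\begin{equation}\label{eq:quad}
\frac{N-1}{Nq}+\frac{Q}{Q+1}h_a^2=(1-2\sigma)h_a+\sigma(1-\sigma).
\end{equation}
Suppose that $\mu_i\neq0$, so that $q$ is odd. As $\sum_ah_a=0$, there are $a$ and $c$ with $h_a\neq h_c$. Subtracting the two equations \eqref{eq:quad}, we find
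\[
Q(h_a+h_c)=(Q+1)\frac{N-2k}{N}.
\]
Both $n$ and $N$ are odd, so $h_a$ and $h_c$ are $2$-integral. By Proposition \ref{prop:parity}, the left side is even and the right side is odd. This contradiction shows that $\mu_i=0$.

Now \eqref{eq:quad} reads $qk(N-k)=N(N-1)$. By \eqref{eq:cov} we have $\Cov(g_1,g_2)=-1/(Nq)$, so $N$ divides $n^2$ by Lemma \ref{lem:cov}. If $d\leq q-1$, then $N\leq m+1\leq(q-1)^2+1$. Lemma \ref{lem:dio} now gives $N=q$ and $k\in\{1,q-1\}$, and the remaining assertions follow.
\end{proof}

We turn to the exceptional components. For $q=3$, a component $E_6$ with $\mu_i=0$ will be excluded by counting vertices.

\begin{proposition}\label{prop:E6}
If $q=3$, $M_i=E_6$ and $\mu_i=0$, then $\#Y_i\leq26$.
\end{proposition}
\begin{proof}
By \eqref{eq:trace}, the set $Y=Y_i$ consists of roots of $E_6$. By (P1), no edge root lies in $Y$.

Call an $A_2$-subsystem \emph{empty} if it is disjoint from $Y$. By \eqref{eq:second}, the projections of the vectors of $Y$ onto its plane have mean norm $\frac23$ with respect to $\pi$. For an empty subsystem, each of these norms is $0$ or $\frac23$. So \emph{no vector of $Y$ is orthogonal to an empty subsystem}.

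Fix $y\in Y$ and use the coordinates of \eqref{eq:triples}. Let $F$ be the graph on $\{1,\dots,6\}$ in which $ac$ is an edge if $\pm(e_a-e_c)\notin Y$. A triangle in $F$ would give an empty subsystem orthogonal to $y$, so $F$ is triangle-free. If $e_a-e_c$ and $e_a-e_{c'}$ are distinct vectors of $Y$, then their difference is an edge root, so $cc'$ is an edge of $F$. Hence, for each $a$, at most two vectors $e_a-e_c$ lie in $Y$. So at most $12$ vectors of $Y$ are orthogonal to $y$.

Let $\T=\{T\mid t_T\in Y\}$, so that $\#\T$ is the valency of $y$ in $Y$. If $T\in\T$, then $t_{T^c}=y-t_T$ is an edge root, so $T^c\notin\T$. We also have the following rule.
\begin{itemize}
\item[$(*)$] If two members of $\T$ share two points, then their intersection, their symmetric difference and the complement of their union are edges of $F$.
\end{itemize}
Indeed, if $123,124\in\T$, then the edge roots $t_{456}$, $t_{356}$, $e_3-e_4$ and their negatives form an empty subsystem, and $e_1-e_2$ and $e_5-e_6$ are orthogonal to it.

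We claim that $\#\T\leq6$, and that in case of equality we have, up to relabelling,
\begin{equation}\label{eq:six}
\T=\{123,\,124,\,345,\,346,\,156,\,256\}.
\end{equation}
If any two members of $\T$ share exactly one point, then each point lies in at most two members, so $\#\T\leq4$. We may therefore assume that $123,124\in\T$. Then $12,34,56$ are edges of $F$, and $356,456\notin\T$. By $(*)$, each of $125,126,134,234$ would create a triangle in $F$. So each member of $\T$ is listed in \eqref{eq:six} or is a transversal of the pairs $12,34,56$.

Suppose that $\T$ contains a transversal, say $135$. Applying $(*)$ to $123$ and $135$, we see that $F$ contains the hexagon $1,2,5,6,4,3$. So $F$ is bipartite with sides $\{1,4,5\}$ and $\{2,3,6\}$. Applying $(*)$ to $135$ and $345$, or to $135$ and $156$, would give the edge $14$ or $15$. Hence $345,156\notin\T$. Let $\{a,c,g\}\in\T$ be any transversal, with $a\in\{1,2\}$ and $c\in\{3,4\}$. Applying $(*)$ to it and $\{1,2,c\}$, we find that $a$ and $g$ lie on one side and $c$ on the other. So this transversal is $135$ or $246$, and $246$ is the complement of $135$. Thus $\T\subseteq\{123,124,135,346,256\}$, and the claim is proved.

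If $Y$ contains both $y$ and $-y$ for some $y$, then $\#Y\leq2+6+6+12=26$. So assume that $Y$ contains no such pair. For $y\in Y$, Equation \eqref{eq:second} gives $\sum_z\pi(z)(y,z)\big((y,z)+1\big)=\frac23$, that is,
\[
3\pi(y)+\sum_{z\text{ adjacent to }y}\pi(z)=\tfrac13 .
\]
Summing over $y$ and using the claim, we obtain $\#Y\leq27$, with equality only if every vector of $Y$ has valency $6$.

In that case, by \eqref{eq:six}, the six edges at each $y\in Y$ lie in three triangles, and the edge roots of these triangles form three mutually orthogonal $A_2$-subsystems. Any one of the three determines the other two. Adjacent vectors lie in a common triangle, so they give the same three subsystems. As $Y$ is connected, all edge roots in $M_i$ lie in a single $A_2\oplus A_2\oplus A_2$. This contradicts (P1).
\end{proof}

The following result replaces the assumption of transmission-regularity.

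\begin{proposition}\label{prop:finite}
There are only finitely many pairs $(d,q)$, with $q$ odd, for which some graph $\Omega$ with distance spectrum \eqref{eq:spec} has $U$ positive definite and $\mu\neq0$.
\end{proposition}
\begin{proof}
By Propositions \ref{prop:parity} and \ref{prop:A}, every component is $A_{q-1}$, $E_6$ or $E_8$, the number $3Q$ is an integer, and $\mu_i\neq0$ for some $M_i\in\{E_6,E_8\}$. By (P1), a vector of $Y_i$ is determined by its inner products with the edge roots, and these lie in $\{0,\pm1\}$. So there are finitely many possibilities for $M_i$, its set of edge roots and the set $Y=Y_i$. We fix these data, and show first that $q$ is bounded and then that $Q$ is bounded. As $d\leq m\leq Q$, this suffices.

Suppose that there is a sequence of such graphs with $q\to\infty$. Passing to a subsequence, we may assume that $\pi$ always takes its maximum at the same vector $y\in Y$. The trace of \eqref{eq:cov} on the span of $M_i$ gives
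\[
\tfrac12\sum_{z,z'\in Y}\pi(z)\pi(z')|z-z'|^2\leq\frac8q .
\]
So $q\pi(z)$ is bounded for $z\neq y$, and $\mu_i\to y$. Also $Q+1\geq q$. Passing to a further subsequence, we may assume that $q\pi(z)\to\nu(z)$ for $z\neq y$ and that $q/(Q+1)\to\gamma\geq0$. Put $u_z=y-z$. Multiplying \eqref{eq:cov} by $q$ and taking the limit, we obtain
\begin{equation}\label{eq:limit}
\sum_{z\neq y}\nu(z)(u_z,\lambda)(u_z,\kappa)=(\lambda,\kappa)-\gamma(y,\lambda)(y,\kappa)
\end{equation}
for all $\lambda,\kappa$ in the span of $M_i$.

Let $r\in M_i$ be an edge root with $(y,r)=1$. Take $\lambda=r$ and $\kappa=2y-r$ in \eqref{eq:limit}. The right side is $-\gamma(2R_i^2-1)$, where $R_i^2\geq\frac43$. On the left side we have
\[
(u_z,r)=1-(z,r)\in\{0,1,2\},\qquad (u_z,2y-r)=|u_z|^2-(u_z,r)\geq0,
\]
and the last expression vanishes only if $u_z=r$. Hence $\gamma=0$, and each $u_z$ with $\nu(z)>0$ is equal or orthogonal to $r$.

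For each such $z$, property (P2) provides an edge root $r$ with $(y,r)=1$ and $(u_z,r)=2$, so $u_z=r$. Thus the vectors $u_z$ with $\nu(z)>0$ are mutually orthogonal edge roots having inner product $1$ with $y$. By \eqref{eq:limit} with $\gamma=0$, there are $m_i$ of them. It follows that $R_i^2=m_i/2$. By (P1) and (P3), every vector of $Y$ then has inner product $\pm1$ with each of these roots. So these roots generate all differences of vectors of $Y$, and hence generate $M_i$. This is impossible for $E_6$ and $E_8$. So $q$ is bounded.

Now fix $q$ as well, and put $\Delta=qR_i^2-m_i$. By \eqref{eq:trace}, $3\Delta$ is a positive integer. Let $S$ be the finite set of primes dividing $3q$ or $3\Delta$, and let $\ell$ be a prime outside $S$. Take a basis $r_1,\dots,r_{m_i}$ of $M_i$ with Gram matrix $G$, and put $c_j=(\mu,r_j)$. The numbers $c_j$ are rational. By Lemma \ref{lem:cov} and \eqref{eq:cov}, all the numbers $c_jc_k/(Q+1)$ are $\ell$-integral. So are $Q$ and the entries of $G^{-1}$. By \eqref{eq:trace},
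\[
\Delta=qQ\sum_{j,k}(G^{-1})_{jk}\frac{c_jc_k}{Q+1}.
\]
As $\Delta$ is an $\ell$-adic unit, so are $Q$ and some $c_jc_k/(Q+1)$. Then the $\ell$-integral numbers $c_j^2/(Q+1)$ and $c_k^2/(Q+1)$ have a unit as their product, so both are units. Hence $\ell$ occurs in $Q+1$ with an even exponent.

We conclude that $3Q=st^2-3$, where $t$ is a positive integer and $s$ is a product of distinct primes from $S$, and that all prime divisors of $3Q$ lie in $S$. There are finitely many choices for $s$, and Theorem \ref{thm:polya} bounds $t$ for each of them. So $Q$ is bounded.
\end{proof}

\section{The Main Results}\label{sec5}
We first put the components together.

\begin{proposition}\label{prop:ham}
Let $q\geq3$ be odd, or let $q\geq6$ be even and $d\leq q-1$. If $\Omega$ has distance spectrum \eqref{eq:spec}, $U$ is positive definite and $\mu=0$, then $\Omega\cong H(d,q)$.
\end{proposition}
\begin{proof}
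By \eqref{eq:trace}, we have $R_i^2=m_i/q$ for all $i$. By the minimal norms of their duals, the components $E_6$, $E_7$, $E_8$ can occur only if $q=3$. In that case $E_7$ is excluded by Proposition \ref{prop:parity}, and $E_8$ has no vector of norm $\frac83$. By Proposition \ref{prop:A}, every component of type $A$ is $A_{q-1}$.

Suppose that some $M_i$ is $D_N$. Then $q$ is even, by Proposition \ref{prop:parity}. By \eqref{eq:second}, each coordinate has mean square $1/q<\frac14$ on $Y_i$. As $Y_i$ lies in one coset of $D_N$, it follows that $Y_i\subset\Z^N$. So $N=qR_i^2$ is a multiple of $q$. The sum of the ranks of the components of type $D$ is therefore a positive multiple of $q$. It is also a multiple of $q-1$, since $m$ and the ranks of the other components are. This contradicts $m<q(q-1)$.

By Propositions \ref{prop:A} and \ref{prop:E6}, we now have $\#Y_i\leq q^{m_i/(q-1)}$ for all $i$, with strict inequality if $M_i=E_6$. The vectors $y_x$ are distinct, so
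\[
q^d\leq\prod_i\#Y_i\leq q^{m/(q-1)}=q^d .
\]
Hence there are $d$ components, all equal to $A_{q-1}$, and each $Y_i$ consists of $q$ mutually adjacent vectors. The projections give a bijection from $V(\Omega)$ to $Y_1\times\dots\times Y_d$. Under this bijection, $\partial(x,z)=\frac12|y_x-y_z|^2$ becomes the Hamming distance.
\end{proof}

\begin{theorem}\label{thm:odd}
There is an absolute constant $d_0$ such that $H(d,q)$ is determined by its distance spectrum for all odd $q\geq3$ and all $d\geq d_0$.
\end{theorem}
\begin{proof}
Take $d_0\geq d_1$ larger than $d$ for each of the finitely many pairs of Proposition \ref{prop:finite}. Let $d\geq d_0$, and let $\Omega$ be distance cospectral with $H(d,q)$. By Propositions \ref{prop:psd} and \ref{prop:pd}, the space $U$ is positive definite. By the choice of $d_0$, we have $\mu=0$. So $\Omega\cong H(d,q)$ by Proposition \ref{prop:ham}.
\end{proof}

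\begin{theorem}\label{thm:tr}
Let $q\geq3$ be odd and $d\geq1$, or let $q\geq6$ be even and $1\leq d\leq q-1$. Then every transmission-regular graph that is distance cospectral with $H(d,q)$ is isomorphic to $H(d,q)$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:moment}, the space $U=b^\perp$ is positive definite. We saw in Section \ref{sec4} that $\mu=0$. So Proposition \ref{prop:ham} applies.
\end{proof}

For even $q$, the next theorem shows that the range in Theorem \ref{thm:tr} is best possible up to the single value $d=q$. The lifting of an isometric subgraph of a cube to a product of cocktail party graphs is due to Hayat and Khan \cite[Section 3]{HK1}.

\begin{theorem}\label{thm:even}
Let $q\geq4$ be even and let $d\geq q+1$. Then there is a transmission-regular graph that is distance cospectral with $H(d,q)$ and is not regular.
\end{theorem}
\begin{proof}
Let $\Gamma_1,\dots,\Gamma_{q-1}$ be copies of the cocktail party graph on $\{\pm e_a\mid1\leq a\leq q\}\subset\R^q$, in which distinct vectors are adjacent unless they are opposite. Here the distance between $u$ and $v$ is $1-(u,v)$. Let $\Gamma_q,\dots,\Gamma_{d-1}$ be copies of the complete graph on $\{e_a-\mathbf{j}/q\mid1\leq a\leq q\}$. Here the distance is $\frac{q-1}{q}-(u,v)$. In each of these graphs, give a vertex \emph{colour} $0$ if $a\leq q/2$ and colour $1$ otherwise. Vertices of different colours are adjacent. As $q\geq4$, each colour class induces an isometric subgraph.

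Let $C$ be the set of the $2q$ binary words $1^t0^{q-t}$ and $0^t1^{q-t}$ with $1\leq t\leq q$. It induces an isometric cycle in the $q$-cube, and each coordinate is $0$ in half of its words. Let $\Omega$ be the subgraph of the Cartesian product of $\Gamma_1,\dots,\Gamma_{d-1}$ induced on the tuples for which the colours of the first $q$ entries form a word of $C$. Its number of vertices is
\[
2q\cdot q^{q-1}\cdot\frac q2\cdot q^{d-q-1}=q^d .
\]

The subgraph $\Omega$ is isometric. To go from $x$ to $z$, follow a shortest path in $C$ between their words. Whenever this path changes coordinate $i$, replace $x_i$ by $z_i$. Then correct the other entries along shortest paths, staying within a colour class in each of the first $q$ coordinates.

Regard the vertices of $\Omega$ as vectors in the orthogonal sum of $q-1$ copies of $\R^q$ and $d-q$ copies of $\mathbf{j}^\perp$. This space has dimension $q(q-1)+(d-q)(q-1)=m$. Let $Z$ be the $n\times m$ matrix whose rows are these vectors in an orthonormal basis, and let $J$ be the all-ones matrix. Adding the distances in the factors, we get
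\[
\D=\frac mq\,J-ZZ^\top .
\]
Each entry $x_i$ of a uniformly random vertex $x$ is uniformly distributed on $\Gamma_i$. So it has mean $0$ and covariance matrix $I/q$ on its own summand. Different entries are uncorrelated. Indeed, for $i<q$, changing the sign of $x_i$ permutes $V(\Omega)$, and for $i>q$, the entry $x_i$ is independent of the others. Hence $Z^\top\mathbf{j}=0$ and $Z^\top Z=\theta I$. It follows that $\Omega$ is transmission-regular with distance spectrum \eqref{eq:spec}.

Finally, all vertices have the same number of neighbours with the same word. Each of the two neighbouring words in $C$ contributes $q/2$ further neighbours if it differs in coordinate $q$, and $q$ further neighbours otherwise. Some words of $C$ have a neighbour of the first kind and some do not. So $\Omega$ is not regular.
\end{proof}

Together with the theorem of \cite{KHI} on the $d$-cube, Theorems \ref{thm:odd} and \ref{thm:even} give the following dichotomy.

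\begin{corollary}
Let $q\geq2$ and $d\geq\max\{d_0,q+1\}$. Then $H(d,q)$ is determined by its distance spectrum if and only if $q=2$ or $q$ is odd.
\end{corollary}

\section{Open Problems}\label{sec6}
Our results leave the following cases undecided.

\begin{problem}
Can one take $d_0=1$ in Theorem \ref{thm:odd}? A counterexample cannot be transmission-regular. By Propositions \ref{prop:pd}, \ref{prop:finite} and \ref{prop:ham}, apart from finitely many pairs $(d,q)$, its distance matrix must satisfy $v^\top\D v>0$ for some vector $v$ orthogonal to $\mathbf{j}$.
\end{problem}

\begin{problem}
For which even $q\geq6$ is $H(q,q)$ determined by its distance spectrum among transmission-regular graphs?
\end{problem}

\begin{problem}
Let $q\geq6$ be even and $d\leq q$. Is every graph that is distance cospectral with $H(d,q)$ transmission-regular?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AA} G. Aalipour, A. Abiad, Z. Berikkyzy, J. Cummings, J. De Silva, W. Gao, K. Heysse, L. Hogben, F. H. J. Kenter, J. C.-H. Lin and M. Tait, On the distance spectra of graphs, \emph{Linear Algebra Appl.} 497 (2016), 66--87.
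\bibitem{BCKW} F. Belardo, S. M. Cioab\u{a}, J. H. Koolen and J. Wang, Open problems in the spectral theory of signed graphs, arXiv:1907.04349.
\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, third edition, Springer, New York, 1999.
\bibitem{HK1} S. Hayat and M. I. Khan, On the determination of Hamming graphs by their distance spectra, arXiv:2612.41461.
\bibitem{HK2} S. Hayat and M. I. Khan, The distance spectrum does not determine transmission-regularity, arXiv:2612.49734.
\bibitem{KHI} J. H. Koolen, S. Hayat and Q. Iqbal, Hypercubes are determined by their distance spectra, \emph{Linear Algebra Appl.} 505 (2016), 97--108.
\bibitem{KS} J. H. Koolen and S. V. Shpectorov, Distance-regular graphs the distance matrix of which has only one positive eigenvalue, \emph{European J. Combin.} 15 (1994), 269--275.
\bibitem{O} S. O, Graphs with three distinct distance eigenvalues, one of which is zero, arXiv:2611.00126.
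\bibitem{P} G. P\'olya, Zur arithmetischen Untersuchung der Polynome, \emph{Math. Z.} 1 (1918), 143--148.
\bibitem{TD} P. Terwilliger and M. Deza, The classification of finite connected hypermetric spaces, \emph{Graphs Combin.} 3 (1987), 293--298.
\bibitem{V} G. R. Vijayakumar, Signed graphs represented by $D_\infty$, \emph{European J. Combin.} 8 (1987), 103--112.
\end{thebibliography}

\end{document}
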